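\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Nil}{\mathrm{Nil}_3}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remarq}{Remark}

\title{A sharp half-space theorem for entire graphs\\ of critical mean
curvature in $\E(\kappa,\tau)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
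Let $\Sigma$ be an entire constant mean curvature $1/2$ graph in $\E(-1,\tau)$
or an entire minimal graph in $\Nil$. We prove that a properly immersed surface
whose mean curvature does not exceed that of $\Sigma$ is either a vertical
translate of $\Sigma$, or goes below $\Sigma$ by an amount which grows at least
linearly with the intrinsic distance of $\Sigma$. This rate is optimal. There
are versions for the other side of $\Sigma$ and for surfaces with boundary. We
also show that $\Sigma$ has exactly cubic intrinsic area growth, and we prove
the strong half-space theorem in $\Nil$ for two properly embedded minimal
surfaces one of which has at most quartic area growth.
\end{abstract}

\section{Introduction}

A constant mean curvature (cmc) surface has the half-space property if the only
properly immersed surfaces with the same mean curvature that stay on one side of
it are its translates. The model case is the plane of $\R^3$, treated by Hoffman
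and Meeks \cite{HoMe}. In the homogeneous spaces $\E(\kappa,\tau)$ with
$\kappa\le0$, the natural value of the mean curvature for this question is the
critical one, $H_0=\sqrt{-\kappa}/2$. Horocylinders of $\H^2\times\R$ and
vertical planes of the Heisenberg space $\Nil$ were studied in \cite{HRS} and
\cite{DaHa}.

Entire graphs are more delicate, since they form an infinite dimensional family
\cite{FeMi} and many of them are not parabolic. The rotational ones and some of
their deformations were handled in \cite{AbRo,NeSa,CaHa}. Daniel, Meeks and
Rosenberg \cite{DMR} then obtained the half-space property for every entire
minimal graph of $\Nil$, and Mazet \cite{Maz} obtained it for every entire cmc
$1/2$ graph of $\E(-1,\tau)$. To our knowledge these are still the strongest
results for such graphs. The later papers \cite{MaWa,HMR} concern subcritical
mean curvature.

These two theorems say that any other surface goes below all the translates of
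the graph $\Sigma$, but not how fast. In this paper we find the exact rate. Let
$B_R$ be the intrinsic ball of $\Sigma$ with radius $R$ and a fixed center. Our
main result (Theorem~\ref{th:half}) contains the following statement.
\begin{quote}
\textbf{Theorem.} Let $\Sigma$ be an entire cmc $1/2$ graph in $\E(-1,\tau)$.
Let $S$ be a connected properly immersed surface without boundary whose mean
curvature satisfies $|H|\le1/2$. If $S$ is not a vertical translate of $\Sigma$,
there is $c>0$ such that, for every large $R$, some point of $S$ lies vertically
below a point of $B_R$ at depth more than $cR$.
\end{quote}
The linear rate cannot be improved (Section~\ref{sec:sharp}). For instance,
consider the paraboloid $z=2\cosh(r/2)$ of $\H^2\times\R$, where $r$ is the
hyperbolic distance to a point. The hypothesis $z\ge2\cosh(r/2)$ on $S$ in
\cite{NeSa,Maz} is relaxed to $z\ge(2-o(1))\cosh(r/2)$, and $o(1)$ cannot be
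replaced by any positive constant. Theorem~\ref{th:half} also covers the non
mean convex side of $\Sigma$ and the space $\Nil$. When $S$ has a boundary,
compact or not, it gives a maximum principle at infinity.

The closest quantitative results are estimates of Collin--Krust type
\cite{CoKr}, which compare two graphs. Manzano and Nelli \cite{MaNe} obtained a
linear rate with respect to the graph $z=0$ of $\Nil$. Del Prete \cite{DeP} gave
a version in Killing submersions, with a rate governed by integrals of the angle
function over circles.

Our proof rests on a capacity estimate (Proposition~\ref{prop:cap}): for the
weight $\nu^2$, where $\nu$ is the angle function, a compact set has capacity
$O(1/R)$ in $B_R$. As in \cite{Maz}, we pass to the sister minimal graph in
$\Nil$. As in \cite{MaNe,Man}, we then use its dual, a convex spacelike graph of
Minkowski space. The new point is to build the cut-off functions from a parallel
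surface of this dual graph. A flux estimate carries the capacity bound over to
the nonlinear equation. We apply it to barriers given by a penalized obstacle
problem, which replace the annuli of \cite{DMR,RSS,Maz}. On the way we prove
that $\Sigma$ has exactly cubic intrinsic area growth (Corollary~\ref{cor:area}).
For $\Nil$ this was conjectured in \cite{MaNe} and is listed as open in
\cite{Man}.

Finally, we remove the assumption that one of the surfaces is a graph, in $\Nil$
and under a growth condition. It is conjectured in \cite{DMR} that two disjoint
properly immersed minimal surfaces of $\Nil$ are parallel vertical planes, or an
entire graph and a vertical translate of it. We prove this when the surfaces are
embedded and the area of one of them grows no faster than the ambient volume
(Theorem~\ref{th:strong}). We do not settle the full conjecture, nor its
analogue in $\E(-1,\tau)$.

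Section~\ref{sec:def} fixes the notation and describes the dual graph.
Section~\ref{sec:flux} contains the flux estimate. The main theorem is proved in
Section~\ref{sec:half}, using the capacity estimate, whose proof occupies
Section~\ref{sec:cap}. Section~\ref{sec:strong} deals with the strong half-space
theorem. The barriers are constructed in Appendix~\ref{app:bar}.

\section{Entire graphs of critical mean curvature}\label{sec:def}

\subsection{The ambient spaces}

Throughout the paper, either $\kappa=-1$, $\M=\H^2$ and $H_0=1/2$, or
$\kappa=0$, $\tau\ne0$, $\M=\R^2$ and $H_0=0$. Let $(r,\vartheta)$ be polar
coordinates around a point $o\in\M$. The space $\E(\kappa,\tau)$ is $\M\times\R$
with the metric
$$
\bar g=g_\M+(\dd z+\alpha)^2,\qquad
\alpha=\begin{cases}-2\tau(\cosh r-1)\,\dd\vartheta&\text{if }\kappa=-1,\\
-\tau r^2\,\dd\vartheta&\text{if }\kappa=0.\end{cases}
$$
The projection onto $\M$ is denoted by $\pi$, and $\xi=\partial_z$ is a unit
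Killing field. Its flow consists of the vertical translations. The space
$\E(0,\tau)$ is $\Nil$.

\subsection{The mean curvature of graphs}

For a vector $a$ tangent to $\M$, we write $W(a)=\sqrt{1+|a|^2}$ and
$\chi(a)=a/W(a)$. For a function $u$ on a domain of $\M$, we set
$Gu=\nabla u+\alpha^\sharp$ and
$$
\cM(u)=\Div_\M\chi(Gu).
$$
Then $\cM(u)$ is twice the mean curvature of the graph $z=u$ with respect to its
upward unit normal $N$ (see \cite[Appendix A]{Maz}). The angle function is
$\nu=(N,\xi)=1/W(Gu)$. We identify the graph with its projection. Its induced
metric $g$ satisfies
\begin{equation}\label{eq:metric}
g=g_\M+(Gu,\cdot)^2,\quad \dd A_g=\frac{\dd A_\M}{\nu},\quad
|\dd f|_g^2=|\nabla f|^2-(\chi(Gu),\nabla f)^2 .
\end{equation}

A \emph{critical graph} $\Sigma$ is the graph of a solution $\sigma$ of
$\cM(\sigma)=2H_0$ on the whole of $\M$. It is complete, since $g\ge g_\M$. We
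denote by $d$ the $g$-distance to $o$, and $B_R=\{d\le R\}$ is viewed as a
compact subset of $\M$.

\subsection{The dual spacelike graph}

The next lemma gathers known results. We put $\tau'=\sqrt{\tau^2+H_0^2}>0$. The
symbols $D$ and $J$ stand for the gradient and the rotation by $\pi/2$ in
$\R^2$.

\begin{lem}\label{lem:dual}
Let $\Sigma$ be a critical graph. There are a diffeomorphism $y:\Sigma\to\R^2$
with $y(o)=0$ and a smooth convex function $v(y)$ with $|Dv|<1$ such that
$$
\nu=\sqrt{1-|Dv|^2},\qquad \Div_{\R^2}\frac{Dv}\nu=2\tau',\qquad
g=\frac{|\dd y|^2-\dd v^2}{\nu^2}.
$$
Moreover $g\ge|\dd y|^2$, $\dd A_g=\nu^{-1}\dd y_1\dd y_2$ and
$|\dd f|_g^2=|Df|^2-(Df,JDv)^2$.
\end{lem}

\begin{proof}
By Daniel's sister correspondence \cite{Dan}, $\Sigma$ has an isometric minimal
immersion in $\E(0,\tau')$ with the same angle function. A complete and nowhere
vertical minimal surface of $\Nil$ is an entire graph \cite[Theorem 3.1]{DaHa}.
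So this immersion is a diffeomorphism onto the graph of an entire function $u$,
and we let $y$ be its projection to $\R^2$.

We now use Lee's duality \cite{Lee}. Since $\Div(\nu Gu)=0$, there is a function
$v$ with $Dv=\nu JGu$. Then $|Dv|^2=1-\nu^2$ and
$\Div(Dv/\nu)=\Div(JGu)=2\tau'$. The other identities are \eqref{eq:metric} for
the graph of $u$. Thus $v$ defines an entire spacelike graph of constant mean
curvature $\tau'$ in Minkowski space. By the theorem of Cheng and Yau
\cite{ChYa}, its principal curvatures satisfy $k_1^2+k_2^2\le(k_1+k_2)^2$. Hence
both are nonnegative and $v$ is convex (see also \cite{Tre}).
\end{proof}

\section{A flux estimate}\label{sec:flux}

In this section $\sigma$ is any smooth function on $\M$, and $g$ and $\nu$ refer
to its graph. We write $G=G\sigma$.

\subsection{Some convexity inequalities}

For a vector $b$ tangent to $\M$, we define
$$
\cE(b)=W(G+b)-W(G)-(\chi(G),b),\qquad Z(b)=\chi(G+b)-\chi(G),
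$$
and $|b|_*^2=|b|^2-(\chi(G),b)^2$, so that $|\nabla f|_*=|\dd f|_g$.

\begin{lem}\label{lem:convex}
The following properties hold.
\begin{enumerate}
\item $\cE(b)\ge0$ and $(Z(a),b-a)\le\cE(b)$ for all $a,b$.
\item If $|b|_*\le1/2$, then $\cE(b)\le\nu|b|_*^2$.
\item Over a compact set $K\subset\M$, we have
$(Z(a),a)\ge c_K\min(|a|,|a|^2)$ for some $c_K>0$.
\end{enumerate}
\end{lem}

\begin{proof}
On each tangent plane, $\cE$ has positive definite Hessian and gradient $Z$, and
both $\cE$ and $Z$ vanish at $0$. This gives item 1, and item 3 for $|a|\le1$.
Item 3 for $|a|>1$ follows because $s\mapsto(Z(sa),a)$ is increasing.

For item 2, put $\omega=W(G)+(\chi(G),b)$. Expanding the squares gives
$W(G+b)^2-\omega^2=|b|_*^2$. Since $|b|\le W(G)|b|_*\le W(G)/2$, we have
$W(G+b)\ge\omega\ge W(G)/2$. Therefore
$\cE(b)=|b|_*^2/(W(G+b)+\omega)\le\nu|b|_*^2$.
\end{proof}

\subsection{The estimate}

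As in \cite{CoKr}, we integrate the vector field $Z(\nabla f)$ by parts. The
test function is chosen so that the bound is linear in the depth $t$, and not
quadratic.

\begin{prop}\label{prop:flux}
Let $m\in\R$, $t>0$, and let $\phi\in C_c^\infty(\M)$ satisfy $0\le\phi\le1$ and
$4t|\dd\phi|_g\le1$. Let $f$ be smooth near $\supp\phi$, with
$\cM(\sigma+f)\le\cM(\sigma)$ and $f\ge m-t$ on $\supp\phi$. Then
$$
\int_{\{\phi=1\}\cap\{m-1<f<m\}}(Z(\nabla f),\nabla f)\,\dd A_\M\le
4t\int\nu^2|\dd\phi|_g^2\,\dd A_g .
$$
\end{prop}

\begin{proof}
Let $w=(m-t+2t\phi-f)^+$ on $\supp\phi$, and $w=0$ elsewhere. This function is
Lipschitz, because $f\ge m-t$ on the boundary of $\supp\phi$. Let
$\mu(s)=\min(1,(m-s)^+)$ and $Z=Z(\nabla f)$. Since $\Div Z\le0$ on
$\supp\phi$, we have $\int(Z,\nabla(\mu(f)w))\,\dd A_\M\ge0$. In other words,
$$
\int_{\{m-1<f<m\}}w\,(Z,\nabla f)\,\dd A_\M\le
\int_{\{w>0\}}\mu(f)\,(Z,2t\nabla\phi-\nabla f)\,\dd A_\M .
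$$
By Lemma~\ref{lem:convex} and \eqref{eq:metric}, the right-hand side is at most
$$
\int\cE(2t\nabla\phi)\,\dd A_\M\le4t^2\int\nu|\dd\phi|_g^2\,\dd A_\M
=4t^2\int\nu^2|\dd\phi|_g^2\,\dd A_g .
$$
On the left-hand side the integrand is nonnegative, and $w\ge t$ where $\phi=1$
and $f<m$. Dividing by $t$ gives the result.
\end{proof}

\section{The half-space theorem}\label{sec:half}

Let $\Sigma$ be a critical graph, defined by $\sigma$. The height above $\Sigma$
is the function $h=z-\sigma\circ\pi$. For an immersed surface $S$, we set
$$
h_-(R)=\inf_{S\cap\pi^{-1}(B_R)}h,\qquad h_+(R)=\sup_{S\cap\pi^{-1}(B_R)}h .
$$
We say that $S$ is \emph{well oriented} if its mean curvature vector satisfies
$(\vec H,\xi)\ge0$ at each interior point where the tangent plane is not
vertical and above which the fiber contains no other point of $S$. This is the
orientation hypothesis of \cite{Maz}, required only at the highest points. It is
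automatic for minimal surfaces.

\begin{thm}\label{th:half}
Let $\Sigma$ be a critical graph in $\E(\kappa,\tau)$. Let $S$ be a connected
properly immersed smooth surface with possibly empty boundary.
\begin{enumerate}
\item Assume that $|H|\le H_0$ on $S$ and $\limsup_{R\to\infty}h_-(R)/R\ge0$. If
$\partial S=\emptyset$, then $S$ is a vertical translate of $\Sigma$. Otherwise
$\inf_Sh=\inf_{\partial S}h$.
\item Assume that $|H|=H_0$ on $S$, that $S$ is well oriented, and that
$\liminf_{R\to\infty}h_+(R)/R\le0$. If $\partial S=\emptyset$, then $S$ is a
vertical translate of $\Sigma$. Otherwise $\sup_Sh=\sup_{\partial S}h$.
\end{enumerate}
\end{thm}

The theorems of \cite{Maz} and \cite{DMR} on entire graphs correspond to the
case where $\partial S=\emptyset$, $|H|=H_0$, and $h\ge0$ or $h\le0$ on $S$.

\begin{remarq}
If $\kappa=-1$, the ambient gradient of $z$ has norm at most
$\sqrt{1+4\tau^2}$. Hence $r+|\sigma|\le C(1+d)$. So the growth hypothesis of
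item 1 holds as soon as $z\ge\sigma-\varepsilon\,(1+r+|\sigma|)$ on $S$, where
$\varepsilon$ is a continuous function on $\H^2$ that tends to $0$ at infinity.
\end{remarq}

\subsection{Reduction to one case}

The isometry $(r,\vartheta,z)\mapsto(r,-\vartheta,-z)$ maps $\Sigma$ to an
entire graph with the same $g$ and $\nu$, and with mean curvature $-H_0$ for the
upward normal. It changes $h$ into $-h$. In the situation of item 2 we apply this
isometry. In both cases we can then assume that $\cM(\sigma)=2H_\Sigma$ is
constant with $|H_\Sigma|=H_0$, and that
\begin{equation}\label{eq:growth}
\limsup_{R\to\infty}h_-(R)/R\ge0 .
\end{equation}
We must prove the conclusion of item 1. The hypotheses on the mean curvature of
$S$ are used only through the following property.
\begin{quote}
(MP) Let $f$ solve $\cM(\sigma+f)=2H_\Sigma$ on an open set $U\subset\M$. If
$h-f\circ\pi$ attains its minimum over $S\cap\pi^{-1}(U)$ at an interior point
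$p$ of $S$, then it is constant on a neighborhood of $p$ in $S$.
\end{quote}
Indeed, near $p$ the surface $S$ is the graph of a function $u$. In the first
case $\cM(u)\le2H_0=2H_\Sigma$. In the second case, $p$ is the lowest point of
$S$ in its fiber, so the orientation hypothesis gives $\cM(u)=-2H_0=2H_\Sigma$.
The strong maximum principle then applies to $u-\sigma-f$.

By \eqref{eq:growth}, $h$ is bounded below on $S\cap\pi^{-1}(K)$ for each
compact set $K\subset\M$. Since $S$ is proper, $h-f\circ\pi$ attains its minimum
on this set, when it is not empty, for any continuous $f$.

\subsection{The barriers}

The following lemma is proved in Appendix~\ref{app:bar}.

\begin{lem}\label{lem:bar}
Let $\Omega\subset\M$ be a closed geodesic disk, $\psi\in C^\infty(\Omega)$ and
$\eta>0$. There is $f\in C^\infty(\Omega)$ such that
\begin{enumerate}
\item $\psi-\eta\le f\le\max\psi$ on $\Omega$, and $f=\psi$ on $\partial\Omega$;
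\item $\cM(\sigma+f)\le2H_\Sigma$ on $\Omega$, with equality where $f\ge\psi$.
\end{enumerate}
\end{lem}

We use it to propagate a lower bound for $h$ from a disk to the whole of $\M$.
By convention, $\inf_{\partial S}h=+\infty$ if $\partial S$ is empty.

\begin{lem}\label{lem:propag}
Let $D\subset\M$ be a closed geodesic disk and let $m\le\inf_{\partial S}h$ be a
real number. If $h\ge m$ on $S\cap\pi^{-1}(D)$, then $h\ge m$ on $S$.
\end{lem}

\begin{proof}
By \eqref{eq:growth}, there are $R_n\to\infty$ and $t_n\ge1$ such that
$t_n/R_n\to0$ and $h_-(R_n)\ge m-t_n+1$. We can assume that
$D\subset B_{R_n-1}$. Let $D'$ be a smaller disk concentric with $D$, and let
$\Omega_n$ be a closed geodesic disk whose interior contains $B_{R_n}$. Choose
smooth functions $\gamma,\gamma_n$ with values in $[0,1]$, supported in $D$ and
$B_{R_n}$, and equal to $1$ on $D'$ and $B_{R_n-1}$ respectively. For a large
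constant $\Lambda_n$, the function
$$
\psi_n=m-(t_n-1)(1-\gamma)-\Lambda_n(1-\gamma_n)
$$
satisfies $\psi_n\circ\pi\le h$ on $S\cap\pi^{-1}(\Omega_n)$. Let $f_n$ be given
by Lemma~\ref{lem:bar} for $\Omega_n$, $\psi_n$ and $\eta=1/n$. Then
$$
f_n\le m\ \text{ on }\Omega_n,\qquad f_n\ge m-t_n\ \text{ on }B_{R_n-1},\qquad
f_n\ge m-1/n\ \text{ on }D'.
$$

We first claim that $f_n\circ\pi\le h$ on $S\cap\pi^{-1}(\Omega_n)$. If not, the
minimum of $h-f_n\circ\pi$ is negative, and it is attained on a nonempty compact
set $P$. Let $p\in P$. At $\pi(p)$ we have $f_n>h(p)\ge\psi_n$. So $\pi(p)$ is
interior to $\Omega_n$, and $\cM(\sigma+f_n)=2H_\Sigma$ near this point. Moreover
$h(p)<m$, so $p\notin\partial S$. By (MP), $P$ is open in $S$, and hence $P=S$.
Then $S$ is compact, has no boundary and is everywhere locally a graph. So
$\pi(S)$ is open and compact in $\M$, which is impossible. The claim is proved.

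Next, we apply Proposition~\ref{prop:flux} to $f_n$, with $t=t_n$ and with the
function $\phi=\phi_{R_n-1}$ of Proposition~\ref{prop:cap} (see
Section~\ref{sec:cap}). This is allowed for large $n$, because
$t_n|\dd\phi|_g\le Ct_n/R_n\to0$. Put $\tilde f_n=\max(f_n,m-1)$, and let $K$ be
any closed disk containing $D'$. With item 3 of Lemma~\ref{lem:convex}, we get
for large $n$
$$
c_K\int_K\min(|\nabla\tilde f_n|,|\nabla\tilde f_n|^2)\,\dd A_\M\le
\frac{Ct_n}{R_n}\longrightarrow0 .
$$
Thus $\nabla\tilde f_n\to0$ in $L^1(K)$. Since $\tilde f_n\to m$ uniformly on
$D'$, the Poincar\'e inequality gives $\tilde f_n\to m$ in $L^1(K)$. So a
subsequence of $(f_n)$ tends to $m$ almost everywhere in $\M$. By the claim, the
open subset $S'=\{h<m\}$ of $S\setminus\partial S$ projects to a set of measure
zero.

Assume finally that there is a point $p_0\in S'$. Let $r_0$ be the distance to
$\pi(p_0)$ in $\M$. For large $\Lambda$, the minimum of $h+\Lambda r_0^2\circ\pi$
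over $S\cap\pi^{-1}(\{r_0\le1\})$ is attained at a point $p$ where $r_0<1$. We
have $h(p)\le h(p_0)$, so $p\in S'$. At $p$, the surface $S$ is tangent to a
vertical translate of the graph of $\sigma-\Lambda r_0^2$. Hence $\pi(S')$
contains an open set, a contradiction.
\end{proof}

\subsection{Proof of the half-space theorem}

Assume that there is $p\in S$ with $h(p)<\inf_{\partial S}h$. This is always the
case if $\partial S=\emptyset$. Let $D$ be a closed disk centered at $\pi(p)$,
and let $m\le h(p)$ be the minimum of $h$ on $S\cap\pi^{-1}(D)$. By
Lemma~\ref{lem:propag}, $m$ is the minimum of $h$ on $S$. The set $\{h=m\}$ is
closed, nonempty and disjoint from $\partial S$. It is open by (MP) with $f=0$.
So $\partial S=\emptyset$ and $h\equiv m$. The immersion is then a proper local
diffeomorphism to the simply connected surface $z=\sigma+m$, hence a
diffeomorphism. This proves Theorem~\ref{th:half}.\qed

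\subsection{Optimality of the rate}\label{sec:sharp}

In each of the ambient spaces, the hypothesis of item 1 cannot be replaced by
$\limsup h_-(R)/R\ge-\varepsilon$, for any $\varepsilon>0$. The same examples
show that item 2 is optimal.

In $\Nil$, take $\sigma=0$ and let $S$ be the minimal graph
$z=\varepsilon r\cos\vartheta$. Then $|h|\le\varepsilon r\le\varepsilon d$ on
$S$.

In $\E(-1,\tau)$, let $\sigma$ be radial with
$\sigma'(r)=\sinh(r/2)\sqrt{1+4\tau^2\tanh^2(r/2)}$. The radial component of
$\chi(G\sigma)$ is $\tanh(r/2)$, so $\cM(\sigma)=1$. By \eqref{eq:metric},
$|\dd r|_g=1/\cosh(r/2)$, so $d\ge2\sinh(r/2)$. Let $T$ be a hyperbolic
translation of length $a\in(0,1)$ along a geodesic through $o$. It lifts to an
isometry $(x,z)\mapsto(Tx,z+w(x))$, where $\dd w=\alpha-T^*\alpha$ is bounded.
The image $S$ of $\Sigma$ is a critical graph. It is not a vertical translate of
$\Sigma$, because its only horizontal tangent plane lies over $To$. On $S$ we
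have
$$
|h|\le a\,\sigma'(r+a)+O(1+r)\le C_\tau\,a\,d+o(d),
$$
and $a$ can be taken arbitrarily small.

\section{A capacity estimate}\label{sec:cap}

This section is devoted to the result used in the proof of
Lemma~\ref{lem:propag}.

\begin{prop}\label{prop:cap}
Let $\Sigma$ be a critical graph. There are a constant $C$ and, for each large
$R$, a smooth function $\phi_R:\Sigma\to[0,1]$ supported in $B_R$ such that
$$
|\dd\phi_R|_g\le\frac CR,\qquad
\int_\Sigma\nu^2|\dd\phi_R|_g^2\,\dd A_g\le\frac CR .
$$
Moreover, any compact set is contained in $\{\phi_R=1\}$ for $R$ large enough.
\end{prop}

We use the coordinates $y$ and the function $v$ of Lemma~\ref{lem:dual}. A
homothety changes only the constants, so we assume that $2\tau'=1$. We write
$\rho=1/\nu$.

\subsection{The intrinsic distance}

\begin{lem}\label{lem:dist}
There is a constant $C$ such that $|y|\le d\le C(1+|y|)$.
\end{lem}

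\begin{proof}
The first inequality comes from $g\ge|\dd y|^2$. For the second one, we look for
a point $y_0$, a closed convex set $K\ni y_0$ and $\delta>0$ such that, with
$a=Dv(y_0)$,
\begin{equation}\label{eq:K}
\inf_K\nu>0,\qquad |Dv-a|\ge\delta\ \text{ outside }K.
\end{equation}
Put $\ell(y)=v(y)-v(y_0)-(a,y-y_0)$. By convexity, $\ell\ge0$. (Subtracting this
affine function plays the role of the boosts used in \cite{Man}.)

If $D^2v$ is positive definite at some point $y_0$, let $K$ be the closed unit
disk centered at $y_0$. Then $\delta=\min_{\partial K}\ell$ is positive. By
convexity, $|D\ell(y)|\ge\ell(y)/|y-y_0|\ge\delta$ outside $K$.

Otherwise $\det D^2v\equiv0$, and the Euclidean graph of $v$ is complete and
flat. By the theorem of Hartman and Nirenberg \cite{HaNi} it is a cylinder. After
a rotation, $v=by_1+v_0(y_2)$, and $v_0''>0$ because the mean curvature does not
vanish. Then \eqref{eq:K} holds with $y_0=0$ and $K=\{|y_2|\le1\}$.

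Since $Dv=D\ell+a$, we have $(D\ell,JDv)=(D\ell,Ja)$. So, outside $K$,
$$
|\dd\ell|_g^2=|D\ell|^2-(D\ell,Ja)^2\ge(1-|a|^2)\delta^2>0 .
$$
Starting from $y$, follow the $g$-gradient line of $-\ell$ at unit speed. As $g$
is complete and $0\le\ell(y)\le2|y-y_0|$, this curve reaches a point $y'\in K$
after a $g$-length at most $C|y-y_0|$. Its Euclidean length is no larger, so
$|y'-y_0|\le(C+1)|y-y_0|$. The segment from $y'$ to $y_0$ lies in $K$, where
$g\le\nu^{-2}|\dd y|^2\le C'|\dd y|^2$. The second inequality follows.
\end{proof}

\subsection{A parallel surface}

Let $X=(y,v)$ be the dual graph in Minkowski space. Its induced metric is
$\hat g=|\dd y|^2-\dd v^2=\nu^2g$, and its future unit normal is
$\hat N=(\rho Dv,\rho)$. We consider the horizontal part
$$
c=y-\rho\,Dv
$$
of the parallel surface $X-\hat N$, which is the classical Bonnet parallel of
constant Gauss curvature.

\begin{lem}\label{lem:parallel}
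We have $|\dd\rho|_g\le1$, $|\dd c|_g\le1$ and $\nu|\dd c|_g^2\le\Delta_0v$,
where $\Delta_0$ is the Laplacian of $\R^2$.
\end{lem}

\begin{proof}
At a given point, let $(e_1,e_2)$ be a $\hat g$-orthonormal principal frame, so
that $\dd\hat N(e_i)=k_i\,\dd X(e_i)$. We have $k_i\ge0$ and $k_1+k_2=1$. Put
$v_i=\dd v(e_i)$. The Gram matrix of the Euclidean metric $|\dd y|^2$ in this
frame is $(\delta_{ij}+v_iv_j)$, with determinant $1+v_1^2+v_2^2=\rho^2$.

Now $\dd\rho(e_i)=k_iv_i$ and $\dd c(e_i)=(1-k_i)\,\dd y(e_i)$. Hence
$|\dd\rho|_{\hat g}\le\rho$ and
$$
|\dd c|_{\hat g}^2=k_2^2(1+v_1^2)+k_1^2(1+v_2^2)\le
P:=k_2(1+v_1^2)+k_1(1+v_2^2)\le\rho^2 .
$$
The second fundamental form of $X$ is $\rho D^2v$, so
$D^2v(e_i,e_j)=\nu k_i\delta_{ij}$. Taking the trace with the inverse of the Gram
matrix gives $\Delta_0v=\nu^3P$. Since $|\dd f|_g=\nu|\dd f|_{\hat g}$ for any
$f$, the three inequalities follow.
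\end{proof}

\subsection{End of the proof}

Let $q=|c|^2+\rho^2$. On the set $\{q\le R^2\}$ we have $|c|\le R$, $\rho\le R$
and $|y|\le|c|+\rho\le2R$. On this set, Lemma~\ref{lem:parallel} gives
$|\dd q|_g\le4R$ and
$$
\nu|\dd q|_g^2\le8\nu\big(|c|^2|\dd c|_g^2+\rho^2|\dd\rho|_g^2\big)\le
8(R^2\Delta_0v+R).
$$
Since $|Dv|<1$, the integral of the nonnegative function $\Delta_0v$ over
$\{|y|\le2R\}$ is at most $4\pi R$. Therefore
$$
\int_{\{q\le R^2\}}\nu^2|\dd q|_g^2\,\dd A_g=
\int_{\{q\le R^2\}}\nu|\dd q|_g^2\,\dd y_1\dd y_2\le64\pi R^3 .
$$
Fix a smooth function $F:\R\to[0,1]$ equal to $1$ on $(-\infty,1/2]$ and to $0$
on $[1,\infty)$. Then $\phi=F(q/R^2)$ satisfies $|\dd\phi|_g\le C/R$ and
$\int\nu^2|\dd\phi|_g^2\,\dd A_g\le C/R$. It equals $1$ on any given compact set
when $R$ is large. By Lemma~\ref{lem:dist}, it is supported in $B_{C'R}$ for
$R\ge1$. Replacing $R$ by $R/C'$ proves Proposition~\ref{prop:cap}.\qed

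\subsection{The area growth}

The upper bound below is due to Manzano and Nelli \cite{MaNe}. Concerning the
lower bound, Manzano \cite{Man} recently proved that the growth is not
quadratic.

\begin{cor}\label{cor:area}
For any critical graph, there is a constant $C$ such that
$R^3/C\le\Area(B_R)\le CR^3$ for all large $R$.
\end{cor}

\begin{proof}
The area element is $\rho\,\dd y_1\dd y_2$. On $B_R$ we have $|y|\le R$ and
$\rho\le\rho(o)+R$, which gives the upper bound. Integrating $\Div(\rho Dv)=1$
over the disk of radius $s$ gives $\int_{\{|y|=s\}}\rho\ge\pi s^2$. So
$\{|y|\le s\}$ has area at least $\pi s^3/3$, and Lemma~\ref{lem:dist} gives the
lower bound.
\end{proof}

\section{A strong half-space theorem in $\Nil$}\label{sec:strong}

In this section $\kappa=0$, and we write $\bar g=g_0+\theta^2$ with
$g_0=|\dd x|^2$ and $\theta=\dd z+\alpha$. Let
$C_R=\{|x|\le R,\ |z|\le R^2\}$. For large $R$, these boxes are comparable with
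the geodesic balls of radius $R$. We have $\mathrm{Vol}(C_R)=2\pi R^4$ and
$\Area(\partial C_R)=O(R^3)$. We say that a properly immersed surface $S$ has
\emph{at most quartic area growth} if
$$
\liminf_{R\to\infty}R^{-4}\Area(S\cap C_R)<\infty .
$$
This holds, for example, if the area of $S$ in unit balls is uniformly bounded.
All surfaces are now without boundary.

\begin{thm}\label{th:strong}
Let $\Sigma_1$ and $\Sigma_2$ be disjoint, connected, properly embedded minimal
surfaces in $\Nil$. If $\Sigma_1$ has at most quartic area growth, then
$\Sigma_1$ and $\Sigma_2$ are either parallel vertical planes, or an entire graph
and a vertical translate of it.
\end{thm}

\subsection{Stable surfaces}

The conclusion of the next proposition was known for complete stable surfaces
which are parabolic \cite{MPR}, in particular for those with quadratic intrinsic
area growth (see also \cite{Man}). Those hypotheses leave out many entire graphs.
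The idea of testing stability with a translation cut off at large scale comes
from Savin and Valdinoci \cite{SaVa}. Here the cut-off is made within contact
vector fields, which reduces its cost per unit area to $R^{-4}$.

\begin{prop}\label{prop:stable}
A connected, two-sided, properly immersed, stable minimal surface $S$ of $\Nil$
with at most quartic area growth is a vertical plane or an entire graph.
\end{prop}

\begin{proof}
Let $Q$ be the second variation form of $S$, and let $\nu=(N,\xi)$, which is a
Jacobi function. Fix a smooth function $F$ supported in $C_1$ and equal to $1$ on
$C_{1/2}$. The form $\theta$ is a contact form with Reeb field $\xi$. So there is
a unique vector field $Y$ with
$$
\theta(Y)=F,\qquad \iota_Y\dd\theta=\xi(F)\,\theta-\dd F .
$$
It is supported in $C_1$, equals $\xi$ on $C_{1/2}$, and satisfies
$\cL_Y\theta=\xi(F)\theta$. Hence, as quadratic forms and for $j=1,2$,
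$$
|\cL_Y^j(\theta^2)|\le C\theta^2,\qquad|\cL_Y^jg_0|\le C(g_0+\theta^2).
$$
The dilation $\delta_R(x,z)=(Rx,R^2z)$ satisfies
$\delta_R^*\bar g=R^2g_0+R^4\theta^2$. So
$|\cL_Y^j\delta_R^*\bar g|\le2C\,\delta_R^*\bar g$ for $R\ge1$. The field
$Y_R=R^{-2}(\delta_R)_*Y$ is therefore supported in $C_R$, equals $\xi$ on
$C_{R/2}$, and satisfies
$$
|\cL_{Y_R}^j\bar g|\le2CR^{-2j}\,\bar g\qquad(j=1,2).
$$
Let $\beta_j$ be the restriction of $\cL_{Y_R}^j\bar g$ to $TS$, and let
$\zeta_R=(Y_R,N)$. Since $S$ is minimal, $Q(\zeta_R)$ is the second derivative of
the area along the flow of $Y_R$. Thus
$$
Q(\zeta_R)=\int_S\Big(\tfrac12\tr\beta_2+\tfrac14(\tr\beta_1)^2
-\tfrac12|\beta_1|^2\Big)\le C'R^{-4}\Area(S\cap C_R).
$$

Choose radii with $R_{i+1}>2R_i$ such that $Q(\zeta_{R_i})\le C''$. If $i<j$,
then $\zeta_{R_j}$ equals the Jacobi function $\nu$ near the support of
$\zeta_{R_i}$, so $Q(\zeta_{R_i},\zeta_{R_j})=0$. The functions
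$\omega_n=\frac1n\sum_{i=n+1}^{2n}\zeta_{R_i}$ then satisfy
$$
Q(|\omega_n|)=Q(\omega_n)\le C''/n,\qquad \omega_n=\nu\ \text{ on }S\cap C_{R_n}.
$$
Let $\phi\in C_c^\infty(S)$. As $Q$ is nonnegative, the Cauchy--Schwarz
inequality gives, for large $n$,
$$
Q(|\nu|,\phi)^2=Q(|\omega_n|,\phi)^2\le C''Q(\phi)/n .
$$
So $|\nu|$ is a nonnegative weak solution of the Jacobi equation. By elliptic
regularity and the strong maximum principle, $\nu$ vanishes everywhere or
nowhere. In the first case $S$ is a vertical plane. In the second case it is an
entire graph, by \cite[Theorem 3.1]{DaHa}.
\end{proof}

\begin{remarq}
The boundary of a perimeter minimizing set of $\Nil$ has area at most
$\Area(\partial C_R)$ in $C_R$. So each of its components is a vertical plane or
an entire graph.
\end{remarq}

\subsection{Proof of the strong half-space theorem}

Following Hoffman and Meeks \cite{HoMe}, we insert a stable surface between
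$\Sigma_1$ and $\Sigma_2$, and we keep track of its area. Let $U_i$ be the
component of $\Nil\setminus\Sigma_i$ which does not contain the other surface.
The closures of $U_1$ and $U_2$ are disjoint. We call a set $E$ of locally finite
perimeter admissible if $U_1\subset E\subset\Nil\setminus U_2$.

Let $E_n$ minimize the perimeter in $C_{n+1}$ among the admissible sets equal to
$U_1$ outside $C_n$. For $R<n$, comparison with $(E_n\setminus C_R)\cup U_1$
bounds the perimeter of $E_n$ in $C_R$ by
\begin{equation}\label{eq:perim}
\Area(\Sigma_1\cap C_R)+\Area(\partial C_R).
\end{equation}
By the usual compactness argument, a subsequence converges in $L^1_{loc}$ to an
admissible set $E$ which minimizes the perimeter among its compactly supported
admissible perturbations. The bound \eqref{eq:perim} holds for $E$ by the same
comparison. The boundary $\partial E$ is not empty, since $E$ contains $U_1$ and
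misses $U_2$.

Near any point, at most one of the two obstacles is present. In dimension less
than $8$, the boundary of a perimeter minimizer with a smooth obstacle is a
$C^{1,1}$ hypersurface, which is smooth and minimal off the obstacle
\cite[Theorem 1.3]{HuIl}. At almost every contact point, $\partial E$ has the
mean curvature of the obstacle, which is zero. So $\partial E$ is a smooth,
two-sided, properly embedded minimal surface.

Let $S$ be one of its components. By the maximum principle, $S$ is either one of
the $\Sigma_i$ or disjoint from both. In each case, the small compactly supported
normal variations towards one fixed side of $S$ are admissible. So $Q\ge0$ on
nonnegative functions, and $S$ is stable because $Q(\phi)=Q(|\phi|)$. By
\eqref{eq:perim}, $S$ has at most quartic area growth.

By Proposition~\ref{prop:stable}, $S$ is an entire graph or a vertical plane.
Each $\Sigma_i$ equals $S$ or lies on one side of it. If $S$ is an entire graph,
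Theorem~\ref{th:half} (or \cite{DMR}) shows that both are vertical translates of
$S$. If $S$ is a vertical plane, we use the theorem of Daniel and Hauswirth
\cite{DaHa}: a properly immersed minimal surface on one side of a vertical plane
is a parallel vertical plane.\qed

\appendix
\section{Construction of the barriers}\label{app:bar}

We prove Lemma~\ref{lem:bar}. The boundary barriers and the gradient estimate are
adapted from \cite{Maz} and \cite{RSS}. Choose a smooth nondecreasing function
$\beta$ which vanishes on $(-\infty,0]$ and satisfies
$\beta(\eta)\ge\max_\Omega(2H_\Sigma-\cM(\sigma+\psi))$. For $s\in[0,1]$,
consider the problem
\begin{equation}\label{eq:pen}
\cM(\sigma+f)=2H_\Sigma-\beta(s\psi-f)\ \text{ in }\Omega,\qquad
f=s\psi\ \text{ on }\partial\Omega .
\end{equation}
The right-hand side is nondecreasing in $f$. So the comparison principle holds
and the linearized problem is invertible. For $s=0$, the function $f=0$ is a
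solution. By the method of continuity and the standard higher order estimates
\cite[Chapters 6, 13 and 17]{GiTr}, a smooth solution exists for $s=1$ as soon as
we have a $C^1$ bound independent of $s$.

\emph{Height.} The constants $\min s\psi$ and $\max s\psi$ are a subsolution and
a supersolution. So $\min s\psi\le f\le\max s\psi$.

\emph{Gradient on the boundary.} Write $\Omega=\{r_1\le a\}$, where $r_1$ is the
distance to the center. On the annulus $\{a/2\le r_1\le a\}$, put
$f_\pm=s\psi\pm\lambda(a-r_1)$. As $\lambda\to\infty$, the field
$\chi(G(\sigma+f_\pm))$ tends to $\mp\nabla r_1$ in the $C^1$ norm, uniformly in
$s$. So $\cM(\sigma+f_\pm)\to\mp\Delta r_1$. Now $\Delta r_1$ equals $\coth r_1$
or $1/r_1$, and thus $\Delta r_1>2|H_\Sigma|$. For large $\lambda$, $f_+$ is
therefore a supersolution, $f_-$ is a subsolution, and $f_-\le f\le f_+$ on the
boundary of the annulus. These inequalities then hold in the annulus, which
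bounds $\nabla f$ on $\partial\Omega$.

\emph{Gradient in the interior.} The graph $\Gamma$ of $\sigma+f$ stays in a
fixed compact region. Its mean curvature is the restriction of the ambient
function $\cH=H_\Sigma-\frac12\beta(s\psi+\sigma-z)$, which satisfies
$\xi(\cH)\ge0$. Since $\xi$ is a Killing field, the angle function $n=(N,\xi)>0$
of $\Gamma$ satisfies
$$
\Delta_\Gamma n+(|A|^2+\mathrm{Ric}(N,N))\,n=-2(\nabla_\Gamma\cH,\xi)
=-2\xi(\cH)+2n\,(\bar\nabla\cH,N).
$$
Hence $\Delta_\Gamma n\le Cn$. We also have $|\Delta_\Gamma z|\le C$, and there
is $n_0>0$ such that
$$
|\nabla_\Gamma z|\ge(\nabla_\Gamma z,\xi)=1-n\,(\bar\nabla z,N)\ge1/2
\qquad\text{where }n\le n_0 .
$$
At an interior maximum of $\lambda z-\log n$, we have
$\nabla_\Gamma\log n=\lambda\nabla_\Gamma z$, and so
$$
0\ge\lambda\Delta_\Gamma z-\Delta_\Gamma\log n\ge
\lambda^2|\nabla_\Gamma z|^2-C\lambda-C .
$$
For a fixed large $\lambda$, this forces $n>n_0$ at that point. With the height
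and boundary estimates, we get a uniform bound for $1/n$, hence for $\nabla f$.

Let $f$ be the solution of \eqref{eq:pen} for $s=1$. By the choice of
$\beta(\eta)$, the function $\psi-\eta$ is a subsolution, so $f\ge\psi-\eta$. The
other properties follow from the height estimate and from \eqref{eq:pen}.\qed

\end{document}
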